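\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\fconvf}{\operatorname{Conv}(\R^n;\R)}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\oO}{\operatorname{O}}
\newcommand{\Hess}{\mathrm{D}^2}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\renewcommand{\d}{\,\mathrm{d}}

\title{A Direct Proof of the Additive Kinematic\\ Formula for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the additive kinematic formula for convex functions of Hug, Mussnig, and Ulivelli. The formula amounts to a product rule for mixed Monge--Amp\`ere measures of centered balls, which we derive from Stokes' theorem and a reflection argument. The proof uses no valuation theory and no Kubota-type formula.

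\bigskip
\noindent
{\bf 2020 AMS subject classification:} 52A22 (26B25, 52A39, 52A41)\\
{\bf Keywords:} additive kinematic formula, convex function, mixed Monge--Amp\`ere measure, invariant differential form
\end{abstract}

\section{Introduction and Statement of Results}
Let $n\geq 1$ and let $\Kn$ be the family of \emph{convex bodies}, that is, of non-empty compact convex sets in $\Rn$. We write $B^n$ for the closed Euclidean unit ball, $\kappa_n$ for its volume, and $V(K_1,\ldots,K_n)$ for the \emph{mixed volume} of $K_1,\ldots,K_n\in\Kn$. An entry followed by $[j]$ occurs $j$ times, and integrals over $\SO(n)$ and $\oO(n)$ refer to the Haar probability measures. Up to a constant factor, $V(K[j],B^n[n-j])$ is the $j$th \emph{intrinsic volume} of $K$. The mean intrinsic volumes of a randomly rotated Minkowski sum are given by a classical result (see \cite[Theorem 4.4.6]{Schneider}).

\begin{theorem}[Additive Kinematic Formula]
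\label{thm:bodies}
If $0\leq j\leq n$ and $K,L\in\Kn$, then
\begin{multline*}
\kappa_n\int_{\SO(n)} V\big((K+\vartheta L)[j],B^n[n-j]\big)\d\vartheta\\
=\sum_{i=0}^j\binom{j}{i}V(K[i],B^n[n-i])\,V(L[j-i],B^n[n-j+i]).
\end{multline*}
\end{theorem}

On the space $\fconvf$ of finite convex functions on $\Rn$, the role of the mixed volume is taken by the \emph{mixed Monge--Amp\`ere measure} $\MA(v_1,\ldots,v_n;\cdot)$, whose definition is recalled in Section~\ref{se:prelim}. The unit ball is replaced by its support function $h(x)=|x|$. Colesanti, Ludwig, and Mussnig \cite{CLM3} showed that their \emph{functional intrinsic volumes} are integrals of radial functions with respect to the measures
$$\MA_j(v;\cdot)=\MA(v[j],h[n-j];\cdot),\qquad 0\leq j\leq n.$$
Hug, Mussnig, and Ulivelli \cite[Theorem 1.4]{HMU} found the corresponding kinematic formula. Here and below, $\vartheta w=w\circ\vartheta^{-1}$.

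\begin{theorem}
\label{thm:main}
Let $0\leq j\leq n$ and $v,w\in\fconvf$. For every Borel measurable $\alpha\colon[0,\infty)\to[0,\infty)$,
\begin{multline*}
\kappa_n\int_{\SO(n)}\int_{\Rn}\alpha(|y|)\d\MA_j(v+\vartheta w;y)\d\vartheta\\
=\sum_{i=0}^j\binom{j}{i}\int_{\Rn}\int_{\Rn}\alpha(\max\{|x|,|y|\})\d\MA_{j-i}(w;y)\d\MA_i(v;x).
\end{multline*}
\end{theorem}

The proof in \cite{HMU} applies the Hadwiger theorem on convex functions \cite{CLM1,CLM3} in each of the two variables. It then identifies the resulting kernels by evaluating on special functions, using a Kubota-type formula from \cite{HMU_Kubota}. Later results in this direction also depend on a classification of valuations. Brauner, Hofst\"atter, and Ortega-Moreno \cite[Theorem E]{BHO} obtain a counterpart for convex bodies and the group $\SO(n-1)$ from a zonal Hadwiger theorem, and Mouamine \cite{Mouamine} obtains a vector-valued version from the scalar and vectorial Hadwiger theorems on convex functions.

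\medskip

The purpose of this note is to prove Theorem~\ref{thm:main} by calculus. We start from the observation that $\max\{|x|,|y|\}\leq r$ means $x\in rB^n$ and $y\in rB^n$. Thus, when $\alpha$ is the indicator function of $[0,r]$, the double integrals split into products. This leads to the following equivalent statement (compare \cite[Corollary 4.3]{HMU}). For tuples $\bv=(v_1,\ldots,v_k)$ and $\bw=(w_1,\ldots,w_l)$ we put $\vartheta\bw=(\vartheta w_1,\ldots,\vartheta w_l)$.

\begin{theorem}
\label{thm:balls}
Let $k,l\geq 0$ with $k+l=n$. If $\bv\in\fconvf^k$ and $\bw\in\fconvf^l$, then
\begin{equation}
\label{eq:balls}
\kappa_n\int_{\SO(n)}\MA(\bv,\vartheta\bw;rB^n)\d\vartheta=\MA(\bv,h[l];rB^n)\,\MA(h[k],\bw;rB^n)
\end{equation}
for every $r\geq 0$.
\end{theorem}

For smooth functions, Stokes' theorem expresses the measure of a ball as an integral over its boundary. On this sphere, $\bw$ enters through a differential form whose average is determined by symmetry up to one scalar. Hence the left side of \eqref{eq:balls} is a function of $\bv$ times a function of $\bw$, and \eqref{eq:balls} follows with no constant to compute. The proofs are in Section~\ref{se:proof}, and Theorem~\ref{thm:bodies} is recovered in Section~\ref{se:bodies}.

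\medskip

The tools are known. Forms with values in an exterior algebra go back at least to Flanders \cite{Flanders}, and their use in integral formulas of this type is in the tradition of Chern \cite{Chern}. For the divergence structure of Hessian minors, see Reilly \cite{Reilly}. Averaging differential forms is an established route to kinematic formulas \cite{Fu}, and Knoerr \cite{Knoerr} used invariant forms in his proof of the functional Hadwiger theorem. Sign changes play the same role as in Lemma~\ref{le:factor} in the computation of expected characteristic polynomials by Marcus, Spielman, and Srivastava \cite{MSS}. Passing from $\SO(n)$ to $\oO(n)$ by means of mirror symmetric building blocks, as in Lemma~\ref{le:SO}, is in the spirit of Klain \cite{Klain}. For radially symmetric functions, mixed Monge--Amp\`ere measures of centered balls were studied by Mussnig and Ulivelli \cite[Section 3.1]{MU}.

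\section{Preliminaries}
\label{se:prelim}
The \emph{Monge--Amp\`ere measure} $\MA(v;B)$ of $v\in\fconvf$ at a Borel set $B\subseteq\Rn$ is the Lebesgue measure of $\bigcup_{x\in B}\partial v(x)$, where $\partial v$ is the subdifferential. Since $\partial h(o)=B^n$ at the origin $o$, and $\partial h(x)\subseteq\sn$ elsewhere,
\begin{equation}
\label{eq:dirac}
\MA(h;\cdot)=\kappa_n\delta_o.
\end{equation}
The mixed measure is the polarization of $\MA(v;\cdot)$. We need only its basic properties, for which we refer to \cite[Theorems 4.2 and 4.3]{CLM3}. Weak convergence of Radon measures is tested against $C_c(\Rn)$.

\begin{lemma}
\label{le:MA}
For $v,v_1,\ldots,v_n\in\fconvf$, the following hold.
\begin{enumerate}
\item[(a)] $\MA(v_1,\ldots,v_n;\cdot)$ is a non-negative Radon measure. It is symmetric in its entries, additive and positively homogeneous in each of them, and $\MA(v[n];\cdot)=\MA(v;\cdot)$.
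\item[(b)] If $v_1,\ldots,v_n\in C^2(\Rn)$, its Lebesgue density is the mixed discriminant $\det(\Hess v_1,\ldots,\Hess v_n)$ of the Hessian matrices.
\item[(c)] It is weakly continuous under locally uniform convergence of $(v_1,\ldots,v_n)$.
\end{enumerate}
\end{lemma}

Let $\bv,\bw$ be as in Theorem~\ref{thm:balls}. By (c), the integral $\int\varphi\d\MA(\bv,\vartheta\bw;\cdot)$ is jointly continuous in $(\vartheta,\bv,\bw)$ for $\varphi\in C_c(\Rn)$. By the monotone class theorem, $\vartheta\mapsto\MA(\bv,\vartheta\bw;B)$ is therefore measurable for every Borel set $B$. As $\SO(n)$ is compact, it also follows that
$$\mu(\bv,\bw;B)=\int_{\SO(n)}\MA(\bv,\vartheta\bw;B)\d\vartheta$$
defines a Radon measure which is weakly continuous in $(\bv,\bw)$.

\medskip

Next, fix $r>0$. For $f_1,\ldots,f_n\in C^\infty(\Rn)$, not necessarily convex, set
$$M(f_1,\ldots,f_n)=\int_{rB^n}\det(\Hess f_1(x),\ldots,\Hess f_n(x))\d x.$$
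This functional is multilinear and bounded with respect to the norm of $C^2(rB^n)$. It does not change if the same $\eta\in\oO(n)$ is applied to all entries.

To write $M$ as a boundary integral, we use differential forms on $\Rn$ with values in the exterior algebra $\Lambda\Rn$. They are multiplied and differentiated according to
$$(\omega\otimes\xi)(\omega'\otimes\xi')=(\omega\wedge\omega')\otimes(\xi\wedge\xi'),\qquad \mathrm{d}(\omega\otimes\xi)=\mathrm{d}\omega\otimes\xi,$$
for scalar forms $\omega,\omega'$ and $\xi,\xi'\in\Lambda\Rn$. With the standard basis $e_1,\ldots,e_n$, we identify $e_1\wedge\cdots\wedge e_n$ with $1\in\R$. The gradient $\nabla f=\sum_i\partial_if\otimes e_i$ is a $0$-form, and $\oH f=\mathrm{d}\nabla f$ is the closed $1$-form whose value at $x$ is the map $t\mapsto\Hess f(x)t$. Thus,
\begin{equation}
\label{eq:product}
(\oH f_1\cdots\oH f_l)_x(t_1,\ldots,t_l)=\sum_{\pi}\operatorname{sgn}(\pi)\,\Hess f_1(x)t_{\pi(1)}\wedge\cdots\wedge\Hess f_l(x)t_{\pi(l)}
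\end{equation}
for $x,t_1,\ldots,t_l\in\Rn$, where $\pi$ runs through the permutations of $\{1,\ldots,l\}$. For $l=n$ and $t_i=e_i$, the right side is $n!$ times the mixed discriminant of the Hessians. Since $\oH f_1\cdots\oH f_n=\mathrm{d}(\nabla f_1\,\oH f_2\cdots\oH f_n)$, Stokes' theorem gives
\begin{equation}
\label{eq:stokes}
n!\,M(f_1,\ldots,f_n)=\int_{r\sn}\nabla f_1\,\oH f_2\cdots\oH f_n.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}
\label{se:proof}
In the two lemmas below, $r>0$ is fixed, $k+l=n$ with $1\leq l\leq n-1$, and $q(x)=|x|^2/2$.

\begin{lemma}
\label{le:factor}
For every $\bw\in C^\infty(\Rn)^l$ there is a number $c(\bw)$ such that
$$\int_{\oO(n)}M(\bv,\vartheta\bw)\d\vartheta=c(\bw)\,M(\bv,q[l])$$
for all $\bv\in C^\infty(\Rn)^k$.
\end{lemma}
\begin{proof}
Consider the $\Lambda^l\Rn$-valued $l$-form
$$\Omega=\int_{\oO(n)}\oH(\vartheta w_1)\cdots\oH(\vartheta w_l)\d\vartheta.$$
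For $\eta\in\oO(n)$ we have $\Hess(\eta f)(\eta x)\,\eta t=\eta\,\Hess f(x)t$. Together with \eqref{eq:product} and the invariance of Haar measure, this yields
\begin{equation}
\label{eq:equivariant}
\Omega_{\eta x}(\eta t_1,\ldots,\eta t_l)=\eta\,\Omega_x(t_1,\ldots,t_l),
\end{equation}
where $\eta$ acts on $\Lambda^l\Rn$ factor by factor.

Put $\xi=\Omega_{re_n}(e_1,\ldots,e_l)$. For $1\leq i\leq l$, the reflection in $e_i^\perp$ fixes $re_n$ and reverses exactly one of the arguments $e_1,\ldots,e_l$. By \eqref{eq:equivariant}, it maps $\xi$ to $-\xi$. Hence every basis vector $e_{i_1}\wedge\cdots\wedge e_{i_l}$ occurring in $\xi$ contains the factor $e_i$. This holds for each $i\leq l$, and so
$$\xi=l!\,c\;e_1\wedge\cdots\wedge e_l$$
for some $c=c(\bw)\in\R$.

If $x\in r\sn$ and $t_1,\ldots,t_l\in x^\perp$ are orthonormal, then some $\eta\in\oO(n)$ maps $(re_n,e_1,\ldots,e_l)$ to $(x,t_1,\ldots,t_l)$. By \eqref{eq:equivariant} and \eqref{eq:product},
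$$\Omega_x(t_1,\ldots,t_l)=l!\,c\;t_1\wedge\cdots\wedge t_l=c\,\big((\oH q)^l\big)_x(t_1,\ldots,t_l).$$
Therefore, $\Omega$ and $c\,(\oH q)^l$ have the same pullback to $r\sn$. Since $k\geq 1$, Fubini's theorem and two applications of \eqref{eq:stokes} show that
\begin{align*}
n!\int_{\oO(n)}M(\bv,\vartheta\bw)\d\vartheta&=\int_{r\sn}\nabla v_1\,\oH v_2\cdots\oH v_k\,\Omega\\
&=c\int_{r\sn}\nabla v_1\,\oH v_2\cdots\oH v_k\,(\oH q)^l=n!\,c\,M(\bv,q[l]).\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{le:SO}
If $\bv\in C^\infty(\Rn)^k$ and $\bw\in C^\infty(\Rn)^l$, then
$$\int_{\SO(n)}M(\bv,\vartheta\bw)\d\vartheta=\int_{\oO(n)}M(\bv,\vartheta\bw)\d\vartheta.$$
\end{lemma}
\begin{proof}
Both sides are multilinear in $w_1,\ldots,w_l$ and bounded with respect to the norm of $C^2(rB^n)$. Polynomials are dense for this norm, and by polarization they are spanned by powers of linear forms. We may thus assume that $w_i(x)=\langle a_i,x\rangle^{m_i}$ with $a_i\in\Rn$ and integers $m_i\geq 0$. Since $l<n$, some linear hyperplane contains $a_1,\ldots,a_l$. The reflection $\sigma$ in this hyperplane satisfies $\sigma\bw=\bw$, so the averages over the two cosets $\SO(n)$ and $\SO(n)\sigma$ of $\oO(n)$ agree.
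\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:balls}}]
Suppose first that $r>0$ and that all entries of $\bv$ and $\bw$ are smooth. We claim that
\begin{equation}
\label{eq:smooth}
M(\rho[n])\int_{\SO(n)}M(\bv,\vartheta\bw)\d\vartheta=M(\bv,\rho[l])\,M(\rho[k],\bw)
\end{equation}
for every radial $\rho\in C^\infty(\Rn)$. For $l=0$ and $l=n$ this is clear from the invariance of $M$. Otherwise, denote the integral by $A(\bv,\bw)$. By the two lemmas, $A(\bv,\bw)=c(\bw)M(\bv,q[l])$ for all smooth tuples, and consequently
$$A(\rho[k],\rho[l])\,A(\bv,\bw)=A(\bv,\rho[l])\,A(\rho[k],\bw).$$
This is \eqref{eq:smooth}, because $A=M$ whenever one of the two tuples consists of radial functions.

For general convex $\bv$ and $\bw$, mollification gives tuples $\bv_m$ and $\bw_m$ of smooth convex functions converging locally uniformly to $\bv$ and $\bw$. The smooth convex functions $\rho_m(x)=\sqrt{|x|^2+1/m}$ converge uniformly to $h$. By Lemma~\ref{le:MA}(b) and \eqref{eq:smooth},
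$$\MA(\rho_m;rB^n)\,\mu(\bv_m,\bw_m;rB^n)=\MA(\bv_m,\rho_m[l];rB^n)\,\MA(\rho_m[k],\bw_m;rB^n)$$
for $r>0$. The four measures converge weakly as $m\to\infty$, the first one to $\kappa_n\delta_o$ by \eqref{eq:dirac}. For all but countably many $r>0$, the sphere $r\sn$ is a null set for the four limits, and then the masses of $rB^n$ converge as well. This proves \eqref{eq:balls} for such $r$. Both sides of \eqref{eq:balls} are right-continuous in $r$, so it holds for all $r\geq 0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\bv$ and $\bw$ be as in Theorem~\ref{thm:balls}. Consider the image of $\kappa_n\,\mu(\bv,\bw;\cdot)$ under $y\mapsto|y|$ and the image of the product measure $\MA(\bv,h[l];\cdot)\otimes\MA(h[k],\bw;\cdot)$ under $(x,y)\mapsto\max\{|x|,|y|\}$. By \eqref{eq:balls}, these two Borel measures on $[0,\infty)$ assign the same finite mass to every interval $[0,r]$, and hence they coincide. Integrating $\alpha$, we obtain
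\begin{multline}
\label{eq:mixed}
\kappa_n\int_{\SO(n)}\int_{\Rn}\alpha(|y|)\d\MA(\bv,\vartheta\bw;y)\d\vartheta\\
=\int_{\Rn}\int_{\Rn}\alpha(\max\{|x|,|y|\})\d\MA(h[k],\bw;y)\d\MA(\bv,h[l];x).
\end{multline}
By Lemma~\ref{le:MA}(a),
$$\MA_j(v+\vartheta w;\cdot)=\sum_{i=0}^j\binom{j}{i}\MA\big(v[i],h[n-j],(\vartheta w)[j-i];\cdot\big).$$
Apply \eqref{eq:mixed} to the $i$th term, with $\bv=(v[i],h[n-j])$ and $\bw=(w[j-i])$. Then $k=n-j+i$ and $l=j-i$, so the measures on the right side of \eqref{eq:mixed} are $\MA_{j-i}(w;\cdot)$ and $\MA_i(v;\cdot)$. Summation over $i$ completes the proof.
\end{proof}

\section{Formulas for Convex Bodies}
\label{se:bodies}
Theorem~\ref{thm:bodies} was not used above, and it is a special case of what has been proved. The support function $h_K$ of $K\in\Kn$ satisfies $\partial h_K(o)=K$ and depends Minkowski linearly on $K$. By polarization,
$$\MA(h_{K_1},\ldots,h_{K_n};\{o\})=V(K_1,\ldots,K_n)$$
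for $K_1,\ldots,K_n\in\Kn$. Since $h_K+\vartheta h_L=h_{K+\vartheta L}$, Theorem~\ref{thm:bodies} follows from Theorem~\ref{thm:main} on taking $v=h_K$, $w=h_L$, and $\alpha$ equal to the indicator function of $\{0\}$.

\end{document}
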